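# The flavor-conserving four-fermion positivity cone and Tsirelson bounds for Drell-Yan production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angular moments of the Drell-Yan process isolate seven dimension-8 operators of the Standard Model Effective Field Theory, whose signs are restricted by elastic positivity. We determine the exact positivity cone of all flavor-conserving two-derivative four-fermion operators, of which there are 39 for one generation and 351 for three. It is described by four real Gram matrices and explicit inequalities. We classify its extremal rays and show that non-forward dispersion relations cannot shrink it. On the Drell-Yan coefficients alone, the elastic bounds turn out to be optimal. Together with four-lepton and four-quark coefficients, however, they obey new closed-form inequalities of Tsirelson type. These beat every elastic bound, including those from arbitrary superpositions, by a factor of $\sqrt2$ for one lepton generation and 2 for two, on suitable sign patterns. They also give sharp two-sided limits on leptoquark parameters.

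## 1 Introduction

The Standard Model Effective Field Theory (SMEFT) describes heavy new physics through higher-dimensional operators. At dimension 8 (dim-8), their coefficients are restricted by the analyticity and unitarity of the unknown UV completion [1,2]. The allowed coefficients form a convex cone whose extremal rays (ERs) correspond to UV states [3]. This cone can be smaller than the region allowed by elastic scattering [3,4].

The Drell-Yan process gives access to these restrictions, because its higher angular moments single out seven dim-8 operators [5]. Li, Mimasu, Yamashita, Yang, Zhang and Zhou [6] studied how the LHC can test the elastic bounds on them. They also derived the optimal cone of five operators built from $e_R$ and $u_R$, and used it to constrain UV states. They left open the cone containing all seven operators, and the question of whether it would improve the test.

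To our knowledge, this problem has remained open. Elastic four-fermion bounds with general flavor structure are known [7,8]. Optimal cones have been obtained for single multiplets and for leptonic subsectors [4,9–11], and for abstract theories with three degrees of freedom [12]. In the bosonic sector, the cone of all anomalous quartic gauge couplings was found recently [13,14].

Here we solve the problem for all 15 fermion multiplets at once. We obtain:

- the exact cone, Eqs. (8)–(9), together with all its ERs;
- a proof that the elastic bounds used in Ref. [6] are optimal for Drell-Yan coefficients taken alone;
- a closed form, Eq. (15), for the joint bounds on Drell-Yan, Bhabha and same-quark scattering, and a proof that elastic scattering cannot reproduce it;
- the exact range, Eq. (19), of leptoquark weights compatible with these coefficients.

Several of our tools are borrowed. Chang, Wan and Zhou [14] replace continuous families of ERs by positive matrices and eliminate auxiliary entries by intersecting intervals. Decomposable operators with diagonal unitary symmetry are studied in Ref. [15], and invariant states with positive partial transpose in Ref. [16]. Inequalities on the angles of a Gram matrix are familiar from Bell correlations [17] and matrix completion [18]. What is new is the solution of the SMEFT four-fermion cone and its consequences.

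The paper is organized as follows. Section 2 lists the operators, and Section 3 derives the cone. Section 4 applies it to the Drell-Yan process, and Section 5 to UV states. We conclude in Section 6. Appendix A contains the group theory.

## 2 Effective operators

We label the 15 multiplets $f_i\in\{q,u,d,\ell,e\}$ by an index $i$ that includes the generation. An operator is *flavor conserving* if it is invariant under a separate phase rotation of each multiplet. These are the four-fermion operators that can interfere with the Standard Model (SM) when Yukawa couplings are neglected. They include all $U(3)^5$-symmetric ones.

At dim-8, a basis for those contributing to four-point amplitudes is [7,19]

$$
\begin{aligned}
O^{D,\alpha}_{ij}&=(\bar f_i\gamma_\mu T^\alpha\overleftrightarrow D_\nu f_i)(\bar f_j\gamma^\mu T^\alpha\overleftrightarrow D^\nu f_j), && i<j,\\
O^{\partial,\alpha}_{ij}&=(\bar f_i\gamma_\mu T^\alpha f_i)\,D^2(\bar f_j\gamma^\mu T^\alpha f_j), && i\le j,
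\end{aligned}\tag{1}
$$

with coefficients $C/\Lambda^4$. The label $\alpha=\mathcal B,\mathcal W,\mathcal G,\mathcal H$ stands for $T^\alpha=1,\ \tau^I,\ T^A,\ \tau^IT^A$, with adjoint indices summed.

If $n_\alpha$ multiplets carry the charge $\alpha$, there are $\sum_\alpha n_\alpha^2$ operators. One generation has $n_\alpha=(5,2,3,1)$ and 39 operators. Three generations have $n_\alpha=(15,6,9,3)$ and 351. The seven operators of Ref. [6] are the lepton-quark $O^{D,\alpha}$. Their seven partners $O^{\partial,\alpha}$ affect the mass spectrum and the lower angular moments.

For amplitudes we use the left-handed fields $q,u^c,d^c,\ell,e^c$, with gauge spaces $V_i$ and $V=\bigoplus_iV_i$. Let $F$ swap the two factors of $V\otimes V$. The dim-8 amplitude for two left-handed particles to scatter into two others is a helicity factor $s$ times a linear function of $t$ and $u$. Fermi statistics relates the two terms, so

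$$
\mathcal M=-s\,(uK+tFK),\qquad K=K^\dagger=FKF. \tag{2}
$$

The forward amplitude is $s^2K$.

Flavor conservation leaves three kinds of block:

- $\kappa_i$ is the block of $K$ on $V_i\otimes V_i$.
- $a_{ij}$ is the diagonal block of $K$ on $V_i\otimes V_j$, for $i\ne j$. It describes forward scattering.
- $b_{ij}$ is the diagonal block of $FK$ on $V_i\otimes V_j$. It describes backward scattering.

Define $\Theta^\alpha=\sum T^\alpha\otimes T^\alpha$ on $V_i\otimes V_j$, with $T^\alpha$ transposed on conjugated fields. For distinct left-handed fields, the operators (1) give the amplitudes $-2s(s-u)\Theta^\alpha$ and $-2st\,\Theta^\alpha$. Charge conjugation reverses the sign of a current, but not of a bilinear containing $\overleftrightarrow D$. Including both contractions for $i=j$, we find

$$
\begin{aligned}
\Lambda^4a_{ij}&=-4\sum_\alpha C^{D,\alpha}_{ij}\Theta^\alpha,\\
\Lambda^4b_{ij}&=2\sum_\alpha\big(\eta_{ij}C^{\partial,\alpha}_{ij}-C^{D,\alpha}_{ij}\big)\Theta^\alpha,\\
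\Lambda^4\kappa_i&=4\sum_\alpha C^{\partial,\alpha}_{ii}\Theta^\alpha F.
\end{aligned}\tag{3}
$$

Here $\eta_{ij}=+1$ if $f_i$ and $f_j$ have the same chirality, and $-1$ otherwise.

Each irreducible representation $r$ occurs at most once in $V_i\otimes V_j$. Every invariant operator is therefore specified by its eigenvalues, denoted by a subscript $r$. Table 1 shows that the $\Theta^\alpha$ are a basis of such operators.

| Shared charges | Representations $r$ | $\Theta^\alpha_r$ (besides $\Theta^{\mathcal B}_r=1$) | Weights $\rho\in R_{ij}$ |
|---|---|---|---|
| none | one | – | $(1)$ |
| isospin only | triplet, singlet | $\Theta^{\mathcal W}=(1,-3)$ | $(1,0),\ (1,1)$ |
| color only, $\bar3\otimes\bar3$ | $\bar6,\ 3$ | $\Theta^{\mathcal G}=(\frac13,-\frac23)$ | $(1,0),\ (1,1)$ |
| color only, $3\otimes\bar3$ | $8,\ 1$ | $\Theta^{\mathcal G}=(-\frac16,\frac43)$ | $(1,0),\ (2,1)$ |
| color and isospin | $(6,3)$, $(6,1)$, $(\bar3,3)$, $(\bar3,1)$ | $\Theta^{\mathcal W}=(1,-3,1,-3)$, $\Theta^{\mathcal G}=(\frac13,\frac13,-\frac23,-\frac23)$, $\Theta^{\mathcal H}=\Theta^{\mathcal W}\Theta^{\mathcal G}$ | $(1,0,0,0)$, $(1,1,0,0)$, $(1,0,1,0)$, $(1,1,1,1)$, $(3,0,0,1)$, $(9,1,0,4)$ |

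*Table 1. Group-theory data for a pair of multiplets. For $i=j$, the eigenvalues of $F$ are $F_r=1$ in the first row, $(1,-1)$ in the second and third, and $(1,-1,-1,1)$ in the last.*

## 3 Positivity bounds

### 3.1 The dispersion relation

We adopt the assumptions of Ref. [6]. The SM fermions are massless, the SMEFT is evaluated at tree level, and the UV amplitude obeys a twice-subtracted dispersion relation. After the low-energy poles are removed, unitarity and crossing give the standard sum rule [3,6]

$$
\langle34|K|12\rangle=\sum_X\int_{\Lambda^2}^\infty\frac{d\mu}{2\pi\mu^3}\left(m_{12}m^*_{34}+m_{1\bar4}m^*_{3\bar2}\right). \tag{4}
$$

Here $m_{12}$ is the amplitude for $12\to X$, and the sum includes the phase space of $X$.

The first term is a positive semidefinite operator. Setting $T_{41}=m_{1\bar4}$, the second is a positive sum of operators $(T^\dagger\otimes T)F$. We write $T=H+iH'$ with $H$ and $H'$ Hermitian, and average over $K\to FKF$. This turns $T^\dagger\otimes T$ into $H\otimes H+H'\otimes H'$. Hence the positivity cone $\mathcal C$ consists of the operators

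$$
K=P+\sum_n(H_n\otimes H_n)F,\qquad P\succeq0,\quad [P,F]=0,\quad H_n=H_n^\dagger. \tag{5}
$$

A finite sum suffices, since $\sum_nH_n\otimes H_n$ is just a positive quadratic form on a finite-dimensional real space.

The cone is invariant under $G=SU(3)\times SU(2)\times U(1)^{15}$. Averaging over $G$ keeps $K$ in $\mathcal C$ and extracts its flavor-conserving part. The bounds below therefore hold whatever the flavor-changing, chirality-flipping or baryon-number-violating coefficients may be. No flavor symmetry is assumed in the UV.

### 3.2 The flavor-conserving cone

After averaging, both terms of Eq. (5) are $G$-invariant. They split into three kinds of contribution.

*Two-fermion channels.* The $U(1)$ charges make $P$ block diagonal in the unordered pair $\{i,j\}$. For $i=j$ it contributes an operator $p_i\succeq0$ to $\kappa_i$. For $i\neq j$, each eigenspace $F=\pm1$ is a copy of $V_i\otimes V_j$, on which $K$ acts as $a_{ij}\pm b_{ij}$. Thus $P$ contributes $p^++p^-$ to $a_{ij}$ and $p^+-p^-$ to $b_{ij}$, with $p^\pm\succeq0$. These are the states of even and odd spin.

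*Charged fermion-antifermion channels.* The off-diagonal blocks $T:V_j\to V_i$ of the $H_n$ carry different charges for different pairs, so they do not mix. They contribute only to $a_{ij}$, through $(T\otimes T^\dagger)F=(|T\rangle\langle T|)^\Gamma$, where $\Gamma$ is the partial transpose. The total is $Q_{ij}^\Gamma$, with $Q_{ij}\succeq0$ an invariant operator on $V_i\otimes\bar V_j$.

*Neutral fermion-antifermion channels.* The diagonal blocks of the $H_n$ decompose into the four real representations spanned by the $T^\alpha$. By Schur's lemma, each gives a real symmetric $n_\alpha\times n_\alpha$ matrix $S^\alpha\succeq0$. This is the Gram matrix of the couplings of the multiplets to that channel.

Collecting terms, $K\in\mathcal C$ if and only if

$$
\begin{aligned}
a_{ij}&=p^+_{ij}+p^-_{ij}+Q^\Gamma_{ij},\\
b_{ij}&=p^+_{ij}-p^-_{ij}+\sum_\alpha S^\alpha_{ij}\Theta^\alpha,\\
\kappa_i&=p_i+\sum_\alpha S^\alpha_{ii}\Theta^\alpha F,
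\end{aligned}\tag{6}
$$

for some positive semidefinite $p$, $Q$ and $S$.

We now eliminate $p$ and $Q$. Let $\mathcal D_{ij}$ be the cone of operators $p+Q^\Gamma$ with $p,Q\succeq0$ invariant. It is polyhedral, and Appendix A shows that

$$
X\in\mathcal D_{ij}\iff\sum_r\rho_rX_r\ge0\quad\text{for all }\rho\in R_{ij}, \tag{7}
$$

with the weights listed in Table 1.

For $i\ne j$, put $\Delta=b_{ij}-\sum_\alpha S^\alpha_{ij}\Theta^\alpha$. All invariant operators commute. The positive solutions of $p^+-p^-=\Delta$ are therefore $p^\pm=\frac12(|\Delta|\pm\Delta+p')$ with $p'\succeq0$. The first line of Eq. (6) then says $a_{ij}-|\Delta|\in\mathcal D_{ij}$.

For $i=j$, every invariant $Q^\Gamma$ with $Q\succeq0$ is a non-negative combination of the $\Theta^\alpha F$. It can be absorbed by increasing the diagonal entries $S^\alpha_{ii}$, which preserves $S^\alpha\succeq0$. We may thus allow $p_i$ to be any element of $\mathcal D_{ii}$.

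This proves our main result.

> **The complete cone.** The flavor-conserving coefficients lie in the positivity cone if and only if there are four real symmetric matrices $S^{\mathcal B},S^{\mathcal W},S^{\mathcal G},S^{\mathcal H}\succeq0$ such that
>
> $$\sum_r\rho_r\Big|\,b_{ij,r}-\sum_\alpha S^\alpha_{ij}\Theta^\alpha_r\Big|\le\sum_r\rho_r\,a_{ij,r}\qquad(i<j,\ \rho\in R_{ij}), \tag{8}$$
>
> $$\sum_r\rho_rF_r\sum_\alpha S^\alpha_{ii}\Theta^\alpha_r\le\sum_r\rho_r\,\kappa_{i,r}\qquad(\rho\in R_{ii}). \tag{9}$$

The derivation applies to any subset of the multiplets. For one generation there are 27 inequalities, and the matrices have sizes 5, 2, 3 and 1. Flavor-universal scenarios are linear sections of the three-generation cone.

As a check, consider the five operators $C_1,\dots,C_5$ of Section 7 of Ref. [6]. In units of $\Lambda^{-4}$,

$$
a_{eu}=-4C_3,\quad b_{eu}=2(C_2-C_3),\quad\kappa_e=4C_1,\quad\kappa_u=-8C_4+4(C_5-C_4)F .
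$$

It is optimal to set $S^{\mathcal G}=0$. Equations (8)–(9) then give $C_3\le0$, $C_4\le0$, $C_1\ge0$, $C_5\ge3C_4$ and

$$
|C_2-C_3|\le-2C_3+2\sqrt{C_1(C_5-3C_4)},
$$

which is exactly the cone found there.

### 3.3 Optimality

Equation (4) uses only forward scattering, so one might expect full crossing symmetry to give more. It does not. In the spirit of Ref. [20], we show this by exhibiting an amplitude for every point of the cone.

Take any $K$ of the form (5). Let $P_\pm=\frac12(1\pm F)P$ and $N=\sum_n(H_n\otimes H_n)F$. For any mass $m$, define

$$
\mathcal M=m^4s\left[\frac{P_+}{m^2-s}+\frac{(t-u)P_-}{m^2(m^2-s)}-\frac{N}{m^2-u}-\frac{FN}{m^2-t}\right], \tag{10}
$$

with the other helicity amplitudes fixed by crossing. This amplitude has the following properties.

1. It obeys Fermi statistics, and its dim-8 term is Eq. (2).
2. Its $s$-channel residue is proportional to $P_++P_-\cos\theta$, so both partial waves are positive.
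3. Its $t$- and $u$-channel poles describe the exchange of real vectors with Hermitian couplings proportional to $H_n$, so their residues are positive too.
4. It grows at most linearly at fixed $s$, $t$ or $u$.

Every inequality that follows from crossing, partial-wave positivity and twice-subtracted dispersion relations for four-fermion amplitudes thus holds on all of $\mathcal C$. Adding a dim-6 contact term preserves the four properties, so the dim-6 coefficients cannot sharpen the cone under these assumptions either.

This statement concerns dispersive positivity. It does not construct a UV-complete field theory for each point, and it ignores the upper bounds that follow from nonlinear unitarity.

## 4 Testing positivity with the Drell-Yan process

### 4.1 Drell-Yan coefficients alone

Equation (8) implies $\sum_r\rho_ra_{ij,r}\ge0$. For lepton-quark pairs, this reads

$$
C^{D,\mathcal B}_{\ell q}\pm C^{D,\mathcal W}_{\ell q}\le0,\qquad C^{D,\mathcal B}_{ij}\le0\quad(ij=ed,\ eu,\ \ell d,\ \ell u,\ qe). \tag{11}
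$$

These are the seven elastic bounds of Ref. [6].

Conversely, suppose that Eq. (11) holds, and let the $b_{ij}$ be arbitrary. Since the $\Theta^\alpha$ form a basis, we can choose the off-diagonal $S^\alpha_{ij}$ so that the left side of Eq. (8) vanishes. Large diagonal entries make each $S^\alpha$ positive. The choice $\kappa_i=\sum_\alpha S^\alpha_{ii}\Theta^\alpha F$ then satisfies Eq. (9). For flavor-universal input, averaging over $U(3)^5$ makes the completion universal as well.

Hence **Eq. (11) is the exact projection of the cone onto the 14 semileptonic coefficients.** This answers the question raised in Ref. [6]: a stronger test needs information on the $\kappa_i$.

### 4.2 Bounds in closed form

Choose a unit vector $v_i\in V_i$ in each multiplet of interest. In this section and in Section 5.2, $\kappa_i$, $a_{ij}$ and $b_{ij}$ denote the expectation values of the blocks in $v_i\otimes v_j$. For example,

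$$
\Lambda^4\kappa_e=4C^{\partial,\mathcal B}_{ee},\quad
\Lambda^4\kappa_\ell=4\big(C^{\partial,\mathcal B}_{\ell\ell}+C^{\partial,\mathcal W}_{\ell\ell}\big),\quad
\Lambda^4\kappa_u=4\big(C^{\partial,\mathcal B}_{uu}+\tfrac13C^{\partial,\mathcal G}_{uu}\big).
$$

These numbers are allowed if and only if there are real vectors $x_i$ with

$$
|x_i|^2=\kappa_i,\qquad|b_{ij}-x_i\cdot x_j|\le a_{ij}. \tag{12}
$$

To prove necessity, give $x_i$ the components $\langle v_i|H_n|v_i\rangle$. Equation (5) implies

$$
\kappa_i\ge|x_i|^2,\qquad a_{ij}\ge\langle P\rangle,\qquad b_{ij}-x_i\cdot x_j=\langle FP\rangle,
$$

with expectation values taken in $v_i\otimes v_j$. Since $P\pm FP\succeq0$, the inequality in Eq. (12) follows. Each $x_i$ can then be lengthened along its own new direction. For sufficiency, take the blocks $a_{ij}\mathbb 1$, $b_{ij}\mathbb 1$ and $\kappa_iF$, set $S^{\mathcal B}_{ij}=x_i\cdot x_j$, and let the other $S^\alpha$ vanish.

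We now specialize to the two leptons $1=\ell$ and $2=e$, and to any number of quark multiplets $A$. We keep:

- all $\kappa_i$;
- the Bhabha pair $(1,2)$;
- the Drell-Yan pairs $(1,A)$ and $(2,A)$.

Coefficients that couple different quark multiplets are left free. For one generation, 19 coefficients are kept.

Each retained pair must first satisfy

$$
\kappa_i,\kappa_j\ge0,\qquad a_{ij}\ge0,\qquad|b_{ij}|\le a_{ij}+\sqrt{\kappa_i\kappa_j}. \tag{13}
$$

Define

$$
\omega^\pm_{ij}=\arccos\max\left\{-1,\ \frac{\pm b_{ij}-a_{ij}}{\sqrt{\kappa_i\kappa_j}}\right\},
$$

with $\omega^\pm_{ij}=\pi$ if $\kappa_i\kappa_j=0$. Equation (12) says that the angle $\phi_{ij}$ between $x_i$ and $x_j$ lies in $[\pi-\omega^-_{ij},\ \omega^+_{ij}]$.

Three directions with given mutual angles exist exactly when

$$
|\phi_{1A}-\phi_{2A}|\le\phi_{12}\le\min(\phi_{1A}+\phi_{2A},\ 2\pi-\phi_{1A}-\phi_{2A}).
$$

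As $\phi_{1A}$ and $\phi_{2A}$ run over their intervals, the allowed $\phi_{12}$ sweep out a connected set. Extremizing the two ends shows that this set is $[\pi-\Omega_A^-,\ \Omega_A^+]$, where

$$
\Omega_A^\pm=\min\{\pi,\ \omega^+_{1A}+\omega^\pm_{2A},\ \omega^-_{1A}+\omega^\mp_{2A}\}. \tag{14}
$$

Once $\phi_{12}$ is fixed, each quark vector can be placed independently of the others. It is therefore necessary and sufficient that all the intervals for $\phi_{12}$ overlap.

> **The Drell-Yan cone.** The retained coefficients are allowed if and only if they satisfy Eq. (13) and
>
> $$\min\Big\{\omega^+_{12},\ \min_A\Omega^+_A\Big\}+\min\Big\{\omega^-_{12},\ \min_A\Omega^-_A\Big\}\ \ge\ \pi. \tag{15}$$

Taking the two minima from different quarks gives, for example,

$$
\omega^+_{\ell u}+\omega^+_{eu}+\omega^+_{\ell d}+\omega^-_{ed}\ge\pi .
$$

When the $a_{ij}$ vanish, this is the Tsirelson-Landau-Masanes inequality [17] for the "correlators" $b_{ij}/\sqrt{\kappa_i\kappa_j}$. The two lepton multiplets play the role of one observer's settings, and the quarks that of the other's.

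A simpler consequence follows from applying the Cauchy-Schwarz inequality to $x_u\cdot(x_\ell+x_e)+x_d\cdot(x_\ell-x_e)$:

$$
|b_{\ell u}+b_{eu}+b_{\ell d}-b_{ed}|\le a_{\ell u}+a_{eu}+a_{\ell d}+a_{ed}+\sqrt{2(\kappa_\ell+\kappa_e)(\kappa_u+\kappa_d)}. \tag{16}
$$

The $a_{ij}$ here are the coefficients isolated by the higher angular moments. The bounds only weaken as the $\kappa_i$ increase, so experimental upper limits on the $\kappa_i$ suffice for a test.

### 4.3 Comparison with elastic bounds

We now show that no choice of elastic scattering states yields Eq. (16). Keep the $\kappa_i$ and the lepton-quark pairs, for any numbers of leptons and quarks. We claim that all elastic bounds together impose only Eq. (13) on these coefficients.

Given numbers obeying Eq. (13), use the blocks $a_{ij}\mathbb 1$, $b_{ij}\mathbb 1$ and $\kappa_iF$. For two different leptons or two different quarks, choose $a_{ij}=\sqrt{\kappa_i\kappa_j}$ and $b_{ij}=0$. Set all other four-fermion coefficients to zero.

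Let $\xi,\zeta\in V$ be arbitrary, with components $\xi_i,\zeta_i\in V_i$, and put $z_i=\langle\xi_i|\zeta_i\rangle$. Then

$$
\begin{aligned}
\langle\xi\zeta|K|\xi\zeta\rangle
&=\sum_i\kappa_i|z_i|^2+\sum_{i\ne j}\big(a_{ij}|\xi_i|^2|\zeta_j|^2+b_{ij}\,\mathrm{Re}\,z_i\bar z_j\big)\\
&\ge\sum_i\kappa_i|z_i|^2+2\sum_{i<j}(a_{ij}-|b_{ij}|)|z_i||z_j|\\
&\ge\Big(\sum_{\rm leptons}\sqrt{\kappa_i}\,|z_i|-\sum_{\rm quarks}\sqrt{\kappa_A}\,|z_A|\Big)^2\ge0 .
\end{aligned}\tag{17}
$$

The second line uses $|\xi_i|^2|\zeta_j|^2+|\xi_j|^2|\zeta_i|^2\ge2|z_i||z_j|$, and the third uses Eq. (13).

Admixing antiparticles changes nothing. The operators (1), together with angular momentum conservation, preserve the helicity of each beam at $t=0$. By crossing, the elastic amplitude is then a sum of four terms of the form (17). This proves the claim.

To measure the gap, take $a_{iA}=0$, a common value $\kappa_L$ for the leptons, and a common value $\kappa_Q$ for the quarks. Let $b_{iA}=\beta h_{iA}$, where $h$ is an $n\times n$ matrix of signs with $h^Th=n\mathbb 1$. Since $\|h\|=\sqrt n$, Eq. (12) gives

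$$
n^2|\beta|=\Big|\sum_{i,A} h_{iA}\,x_i\cdot x_A\Big|\le\sqrt n\;n\sqrt{\kappa_L\kappa_Q}.
$$

Equality is reached with orthogonal lepton vectors and $x_A\propto\sum_ih_{iA}x_i$. The exact bounds are therefore

$$
\beta^2\le\kappa_L\kappa_Q\quad\text{(all elastic bounds)},\qquad
\beta^2\le\frac{\kappa_L\kappa_Q}{n}\quad\text{(complete cone)}. \tag{18}
$$

One lepton generation realizes $n=2$. Electrons and muons of both chiralities, with four quark multiplets, realize $n=4$. A Drell-Yan signal with these sign patterns requires four-quark coefficients two or four times larger than elastic positivity demands.

## 5 Implications for UV states

### 5.1 Extremal rays

By Eq. (6), the cone is generated by single representations in $p$ or $Q$ and by rank-one matrices $S^\alpha=gg^T$. Equation (10) realizes each generator by the exchange of a scalar ($P_+$), a derivatively coupled vector ($P_-$) or a current-coupled vector ($N$).

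The ERs are exactly the following generators:

1. every representation in $p^+_{ij}$ or $p^-_{ij}$, for $i\ne j$;
2. every $S^\alpha=gg^T$ for which $g$ has at least two nonzero entries;
3. the extremal generators of $\mathcal D_{ii}$, and for $i\neq j$ those extremal generators of $\mathcal D_{ij}$ that are not of type $p$. Appendix A lists them.

To see this, note that each term in Eq. (6) contributes a positive trace to its block $a_{ij}$ or $\kappa_i$. A vanishing $a_{ij}$ or $\kappa_i$ thus receives no contribution at all.

In case 1, $a_{ij}=\pm b_{ij}$ is a projector $\Pi_r$ and all $\kappa_i$ vanish. Any decomposition has $S=0$, so $p^+-p^-=\pm\Pi_r$. This already exhausts the trace of $a_{ij}$, and nothing else can contribute.

In case 2, all $a_{ij}$ vanish. The $b_{ij}$ then fix the off-diagonal entries of the Gram matrices in any decomposition. The trace of $\kappa_i$ gives $S^\alpha_{ii}\le g_i^2$, while positivity gives $S^\alpha_{ii}S^\alpha_{jj}\ge g_i^2g_j^2$. Equality must hold, so $S^\alpha=gg^T$ and all other terms vanish. A rank-one matrix cannot be split further.

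Every remaining generator has a single nonzero block, $\kappa_i$ or $a_{ij}$. Its decompositions are those within $\mathcal D_{ii}$ or $\mathcal D_{ij}$. For $i\ne j$, a generator of type $p$ is also the average of $p^+$ and $p^-$, and so is not extremal. This gives case 3.

For one generation, the six pairs without shared charges contribute two ERs each, and the other four pairs five each. The $p_i$ contribute six more, giving 38 discrete ERs. The rest form three continuous families $\mathcal B$, $\mathcal W$ and $\mathcal G$, parametrized by $\mathbb{RP}^4$, $\mathbb{RP}^1$ and $\mathbb{RP}^2$. Three points are excluded: a $\mathcal W$ coupled only to $\ell$, and a $\mathcal G$ coupled only to $u$ or only to $d$.

### 5.2 Inferring the UV states

References [6,9] bound the weight of a UV state by solving an optimization problem over the cone. For the coefficients retained in Section 4.2, we can solve it exactly.

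Consider any of the five Drell-Yan pairs without shared charges, labeled $(1,A)$ after exchanging the leptons if necessary. Equation (6) becomes

$$
a_{1A}=w_0+w_1+2w_V,\qquad b_{1A}=w_0-w_1+S,\qquad S=x_1\cdot x_A .
$$

Here $w_0$, $w_1$ and $2w_V$ are the total weights in $p^+$, $p^-$ and $Q$. A scalar leptoquark with coupling $g$ and mass $M$ contributes $g^2/M^4$ to $w_0$. A current-coupled vector leptoquark contributes $g^2/M^4$ to $w_V$.

Let $\bar\omega^\pm$ be the two minima in Eq. (15) with the quark $A$ omitted. Applying the triangle condition to the side $(1,A)$ shows that $S$ fills the interval $[S_-,S_+]$, where

$$
S_\mp=\pm\sqrt{\kappa_1\kappa_A}\,\cos\min\{\omega^\pm_{1A},\ \bar\omega^++\omega^\pm_{2A},\ \bar\omega^-+\omega^\mp_{2A}\}.
$$

At fixed $S$, the only constraints are $w_0-w_1=b_{1A}-S$, $w_0+w_1\le a_{1A}$ and non-negativity. Taking the union over $S$ gives

$$
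\begin{aligned}
\max(0,\ b_{1A}-S_+)&\le w_0\le\tfrac12(a_{1A}+b_{1A}-S_-),\\
\max(0,\ S_--b_{1A})&\le w_1\le\tfrac12(a_{1A}-b_{1A}+S_+),\\
0&\le2w_V\le a_{1A}-\max(0,\ b_{1A}-S_+,\ S_--b_{1A}).
\end{aligned}\tag{19}
$$

Every value in each range is attained. The upper limits give lower bounds on $M/\sqrt g$ that do not depend on which other states exist. A positive lower limit proves that a state, or a continuum, must be present in that channel.

As an illustration, set $\kappa_\ell=\kappa_e=\kappa_u=\kappa_d=1$ in some unit $M_0^{-4}$, and leave the pair $(\ell,e)$ free. Take

$$
b_{\ell u}=b_{eu}=b_{\ell d}=-b_{ed}=0.8,\qquad a_{\ell u}=1,\qquad a_{eu}=a_{\ell d}=a_{ed}=0 .
$$

The two-multiplet cone for $(\ell,u)$, which is the analogue of the cone in Ref. [6], allows $0\le w_0\le1$. No scalar would be needed.

The complete cone instead gives $S_+=-\cos(3\arccos0.8)=0.352$ and $S_-=-0.2$, so that

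$$
0.448\le w_0\le1 .
$$

An even-spin state in the $\ell u^c$ channel is now required. If it is a single scalar leptoquark, then $M_0\le M/\sqrt g\le1.23\,M_0$.

## 6 Summary and conclusion

We have extended the five-operator cone of Ref. [6] to all 351 flavor-conserving two-derivative four-fermion operators, and classified its ERs. The resulting bounds are optimal under the standard dispersive assumptions, including non-forward ones.

For the Drell-Yan coefficients alone, nothing is gained beyond the elastic bounds. With four-lepton and four-quark information, the exact condition is Eq. (15). It is strictly stronger than all elastic bounds, and it can require UV states that a two-multiplet analysis would leave optional.

Three limitations remain. The general cone retains four auxiliary Gram matrices, which we have eliminated only for the projections in Section 4. Flavor-changing and chirality-flipping coefficients are allowed to be arbitrary, but are not themselves bounded here. Finally, we have made no new collider projection. The practical reach of Eq. (15) requires a combined fit of dilepton, Bhabha and dijet data.

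## Appendix A: The cones $\mathcal D_{ij}$

The dual of $\mathcal D_{ij}$ consists of the invariant operators $\varrho$ with $\varrho\succeq0$ and $\varrho^\Gamma\succeq0$. Normalizing $\varrho$ to unit trace gives a polytope. We have $\mathrm{tr}\,\varrho X=\sum_r\rho_rX_r$, where $\rho_r$ is the probability of the representation $r$. Equation (7) follows once the vertices are known, and the facets give the extremal generators of $\mathcal D_{ij}$.

Without shared charges, $\mathcal D_{ij}$ is a half-line on which $p$ and $Q^\Gamma$ coincide.

**One shared charge, of dimension $n$.** The positive invariant operators on $n\otimes n$ are generated by $1\pm F$. Those on $n\otimes\bar n$ are generated by $E=F^\Gamma$ and $n-E$, where $E$ is $n$ times the singlet projector.

Let $z=\langle F\rangle$ or $\langle E\rangle$, respectively. In both cases the conditions are $-1\le z\le1$ and $0\le z\le n$, that is, $0\le z\le1$. The endpoints give the second to fourth rows of Table 1.

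On $n\otimes n$, the extremal generators are the antisymmetric $p$ and the singlet $Q$. On $n\otimes\bar n$, they are the singlet $p$ and the antisymmetric $Q$.

**Color and isospin.** Let $x=\langle F_c\rangle$, $y=\langle F_w\rangle$ and $z=\langle F_cF_w\rangle$, where $F_c$ and $F_w$ swap color and isospin. The four probabilities are $\frac14(1+\sigma x+\tau y+\sigma\tau z)$ with $\sigma,\tau=\pm1$. Positivity of $\varrho$ and $\varrho^\Gamma$ requires the following six functions to be non-negative:

$$
\begin{aligned}
f_1&=z,& f_2&=2x-z,& f_3&=3y-z,\\
f_4&=1-x-y+z,& f_5&=1+x-y-z,& f_6&=1-x+y-z .
\end{aligned}
$$

These imply $0\le x,y\le1$ and $z\ge0$. The two remaining conditions, $1+x+y+z\ge0$ and $6-2x-3y+z\ge0$, are therefore redundant.

The following points satisfy all six inequalities.

| Point | $(x,y,z)$ | Vanishing $f_k$ | $\rho\propto$ |
|---|---|---|---|
| 0 | $(0,0,0)$ | 1, 2, 3 | $(1,1,1,1)$ |
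| 1 | $(1,0,0)$ | 1, 3, 4, 6 | $(1,1,0,0)$ |
| 2 | $(0,1,0)$ | 1, 2, 4, 5 | $(1,0,1,0)$ |
| 3 | $(1,1,1)$ | 4, 5, 6 | $(1,0,0,0)$ |
| 4 | $(\frac12,\frac12,1)$ | 2, 5, 6 | $(3,0,0,1)$ |
| 5 | $(\frac37,\frac27,\frac67)$ | 2, 3, 6 | $(9,1,0,4)$ |

On the planes $f_1=0,\dots,f_6=0$ they span the polygons $(012)$, $(0245)$, $(015)$, $(123)$, $(234)$ and $(1345)$. Each of the ten edges belongs to exactly two polygons, so these form the whole boundary of the convex hull. The hull thus equals the polytope, and the list of vertices is complete.

All six planes are facets. The extremal generators are $Q$ in the representations $(1,1)$, $(1,3)$ and $(8,1)$, and $p$ in $(\bar3,1)$, $(6,1)$ and $(\bar3,3)$.

## References

[1] A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, hep-th/0602178.

[2] B. Bellazzini, arXiv:1605.06111.

[3] C. Zhang and S.-Y. Zhou, arXiv:2005.03047.

[4] X. Li, H. Xu, C. Yang, C. Zhang and S.-Y. Zhou, arXiv:2101.01191.

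[5] S. Alioli, R. Boughezal, E. Mereghetti and F. Petriello, arXiv:2003.11615.

[6] X. Li, K. Mimasu, K. Yamashita, C. Yang, C. Zhang and S.-Y. Zhou, JHEP 10 (2022) 107, arXiv:2204.13121.

[7] G. N. Remmen and N. L. Rodd, arXiv:2004.02885.

[8] Q. Bonnefoy, E. Gendy and C. Grojean, arXiv:2011.12855.

[9] B. Fuks, Y. Liu, C. Zhang and S.-Y. Zhou, arXiv:2009.02212.

[10] C. Zhang, arXiv:2112.11665.

[11] C. Yang, Z. Ren and J.-H. Yu, arXiv:2312.04663.

[12] Q. Bonnefoy, V. Cortés, E. Gendy, C. Grojean, K. Ritter von Merkl and P. N. Pilatus, arXiv:2508.18165.

[13] F.-M. Chang, Z.-Y. Chen and S.-Y. Zhou, arXiv:2604.00107.

[14] F.-M. Chang, S.-L. Wan and S.-Y. Zhou, arXiv:2611.26692.

[15] A. Gulati, I. Nechita and S.-J. Park, arXiv:2509.15201.

[16] K. G. H. Vollbrecht and R. F. Werner, Phys. Rev. A 64 (2001) 062307.

[17] B. S. Tsirelson, Lett. Math. Phys. 4 (1980) 93; L. J. Landau, Found. Phys. 18 (1988) 449; Ll. Masanes, quant-ph/0309137.

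[18] W. Barrett, C. R. Johnson and P. Tarazaga, Linear Algebra Appl. 192 (1993) 3; M. Laurent, Linear Algebra Appl. 252 (1997) 347.

[19] C. W. Murphy, arXiv:2005.00059; H.-L. Li, Z. Ren, J. Shu, M.-L. Xiao, J.-H. Yu and Y.-H. Zheng, arXiv:2005.00008.

[20] S. Caron-Huot and V. Van Duong, arXiv:2011.02957.
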